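\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\title{On the growth rate of the self-intersections of curves deep in the derived series of a surface group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\mder{m_{\mathrm{der}}}
\newcommand\mlcs{m_{\mathrm{lcs}}}
\newcommand\tS{\widetilde{\Sigma}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\maketitle

\begin{abstract}
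We prove that on any orientable surface, a nontrivial curve in the $k^{\text{th}}$ term of the
derived series of the fundamental group has at least a constant times $8^k/k^2$
self-intersections. On surfaces of infinite type there are such curves with fewer than $8^k$,
so the exponential growth rate is exactly $8$. The previously known range was
$[\sqrt2,12.69]$. On a surface of finite type we show that the minimum is, up to a polynomial
factor, the square of the length of the shortest nontrivial word in the $k^{\text{th}}$ term of
the derived series of a free group of rank $2$. In particular its growth rate does not depend on
the surface and is at least $9$. A main ingredient is a sharp inequality for the number of times
the letters occur in a word that is deep in the derived series of a free group.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected orientable surface with nonabelian fundamental group. Malestein and
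Putman \cite{MP} showed that a curve on $\Sigma$ which lies deep in the derived series of
$\pi_1(\Sigma)$ must cross itself exponentially many times. In this paper we find the rate of
this exponential growth when $\Sigma$ has infinite type, and we reduce it to a single constant
attached to the free group when $\Sigma$ has finite type.

We use the notation of \cite{MP}. For $x\in\pi_1(\Sigma)$, let $i(x)$ be the least number of
double points of a generic closed curve freely homotopic to $x$. The derived series of a group
$G$ is indexed by $G^{(1)}=G$ and $G^{(k+1)}=[G^{(k)},G^{(k)}]$. Set
$$\mder(\Sigma,k)=\min\{\,i(x) \mid x\in\pi_1(\Sigma)^{(k)},\ x\neq1\,\}.$$
By \cite[Theorem 1.5]{MP}, for $k\geq3$ we have
\begin{equation}\label{eqn:mp}
2^{\lceil k/2\rceil-2}\leq\mder(\Sigma,k)\leq2^{4k-5}.
\end{equation}
The short words found by Elkasapy and Thom \cite{ET} lower the upper bound to $O(12.69^k)$.
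Our main theorem is as follows.

\begin{theorem}\label{theorem:general}
There is an absolute constant $\varepsilon>0$ such that for every orientable surface $\Sigma$
with $\pi_1(\Sigma)$ nonabelian and every $k\geq3$, we have
$$\mder(\Sigma,k)\geq\varepsilon\,\frac{8^k}{k^2}.$$
If $\dim H_1(\Sigma;\Q)>2^{k-1}$, then $\mder(\Sigma,k)<8^{k-1}$.
\end{theorem}

\noindent
The lower bound is proven in \S\ref{section:general} and the upper bound in
\S\ref{section:upper}.

On a fixed surface of finite type, the hypothesis of the upper bound eventually fails, and so
does its conclusion. Let $\beta_k$ be the length of the shortest nontrivial word in $F_2^{(k)}$,
where $F_2$ is free of rank $2$. Elkasapy and Thom \cite[\S2 and \S4]{ET} proved that
$\beta_k\geq3^{k-1}$, that the limit $\beta=\lim\beta_k^{1/k}$ exists, and that
$3\leq\beta\leq(3+\sqrt{17})/2$.

\begin{theorem}\label{theorem:finite}
Let $\Sigma$ be an orientable surface with $\pi_1(\Sigma)$ nonabelian and finitely generated.
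Then there is some $\varepsilon_\Sigma>0$ such that for all $k\geq3$ we have
$$\varepsilon_\Sigma\,\frac{\beta_k^2}{k^8}\leq\mder(\Sigma,k)\leq\frac{\beta_k^2}{2}.$$
\end{theorem}

\noindent
The lower bound is proven in \S\ref{section:finite} and the upper bound in
\S\ref{section:upper}. Together, the two theorems show that exactly two growth rates occur.

\begin{corollary}
Let $\Sigma$ be an orientable surface with $\pi_1(\Sigma)$ nonabelian. Then
$$\lim_{k\to\infty}\mder(\Sigma,k)^{1/k}=
\begin{cases}
8&\text{if $\pi_1(\Sigma)$ is not finitely generated,}\\
\beta^2\geq9&\text{if $\pi_1(\Sigma)$ is finitely generated.}
\end{cases}$$
\end{corollary}

\begin{remark}
We do not know whether the factor $k^2$ in Theorem \ref{theorem:general} can be removed, and we
do not determine $\beta$.
\end{remark}

The number $8$ comes from a theorem about free groups, which is proven in
\S\ref{section:letters}. Let $F(S)$ be the free group on a set $S$. For $w\in F(S)$ and
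$s\in S$, let $|w|_s$ be the number of occurrences of $s^{\pm1}$ in the reduced word for $w$.
Define
$$\|w\|_1=\sum_{s\in S}|w|_s\quad\text{and}\quad\|w\|_2=\Big(\sum_{s\in S}|w|_s^2\Big)^{1/2}.$$
Thus $\|w\|_1$ is the word length. The following theorem gives the exact minimum of $\|w\|_2$.

\begin{theorem}\label{theorem:letters}
For all $k\geq1$ and all nontrivial $w\in F(S)^{(k)}$, we have $\|w\|_2^2\geq8^{k-1}$. Equality
holds for some $w$ if $|S|\geq2^{k-1}$.
\end{theorem}

To apply it, we must turn a curve with $n$ double points into a word with $\|w\|_2^2$ about $n$.
The obvious word will not do. For instance, a curve that spirals $n$ times around a hole has
about $n$ double points but uses one letter $n$ times. Our remedy is to give up eight terms of
the derived series and read the word off in a cover.

\begin{theorem}\label{theorem:word}
There is an absolute constant $C$ with the following property. Let $\Sigma$ be an orientable
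surface, let $k\geq9$, and let $x\in\pi_1(\Sigma)^{(k)}$ be nontrivial. Set $n=i(x)+1$. Then
there are a finite set $S$ and a nontrivial $w\in F(S)^{(k-8)}$ with
$$\|w\|_2\leq C\sqrt n\,\log n.$$
If $\pi_1(\Sigma)$ is finitely generated, then there are also such $S$ and $w$ with
$\|w\|_1\leq C_\Sigma\sqrt n\,\log^3n$, where $C_\Sigma$ depends only on $\Sigma$.
\end{theorem}

\noindent
The proof occupies most of \S\ref{section:lower}. Think of the number of crossings with the
curve as a length, so that $n$ is an area. We use two independent random partitions of the cover
to find short paths that detect all of its homology. An isoperimetric inequality for the deck
group then shows that the lifted curve is cheap to reach from infinity along these paths.

\begin{remark}
The first bound in Theorem \ref{theorem:word} is a relative of Gromov's systolic inequality for
surfaces of large genus \cite{Gromov}, which involves the same logarithm. For a fixed surface,
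Aougab, Gaster, Patel, and Sapir \cite{AGPS} showed that a curve with $n$ self-intersections has
length $O(\sqrt n)$ in some hyperbolic metric. We do not use either result. We do use the random
partitions of Calinescu, Karloff, and Rabani \cite{CKR}, the isoperimetric argument of Coulhon
and Saloff-Coste \cite{CSC}, tree--cotree decompositions as in \cite{Eppstein}, and compressions
of subsets of a grid as in \cite{BL}. We prove the versions that we need.
\end{remark}

Our last result concerns the lower central series, given by $\gamma_1(G)=G$ and
$\gamma_{k+1}(G)=[\gamma_k(G),G]$. Define $\mlcs(\Sigma,k)$ like $\mder(\Sigma,k)$, but using
$\gamma_k(\pi_1(\Sigma))$. It is shown in \cite{MP} that $\mlcs(\Sigma,k)\leq8k^4$, and the words
of Elkasapy \cite{Elkasapy} lower the exponent to $2.880\ldots$. The construction behind Theorem
\ref{theorem:general} does a little better.

\begin{theorem}\label{theorem:lcs}
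Let $\Sigma$ be an orientable surface whose fundamental group is not finitely generated. Then
for $k\geq1$ we have $\mlcs(\Sigma,k)\leq100\,k^{\theta}$, where $\theta=\log_5100=2.861\ldots$.
\end{theorem}

\noindent
This is proven in \S\ref{section:upper}.

\section{Lower bounds}\label{section:lower}

This section contains the proof of Theorem \ref{theorem:word} and of the lower bounds in
Theorems \ref{theorem:general} and \ref{theorem:finite}. The letter $C$ denotes an absolute
constant whose value may change from line to line. For a finite graph $\Delta$, we write
$\rk\Delta=\dim H_1(\Delta;\Q)$.

\subsection{Diagrams}

We first put the curve in the $1$-skeleton of a closed surface.

\begin{definition}
A {\em diagram of depth $k$} consists of a closed orientable surface $\Sigma$ of genus at least
$2$, a cell structure on $\Sigma$ whose vertices have valence $3$ or $4$, and a closed edge path
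$c$ that uses no edge twice and represents a nontrivial element of $\pi_1(\Sigma)^{(k)}$. The
{\em size} of the diagram is its total number of cells.
\end{definition}

\noindent
A diagram with $V$ vertices has at most $2V$ edges and at most $4V$ faces, so its size is at
most $7V$.

\begin{lemma}\label{lemma:diagram}
Let $\Sigma$ be an orientable surface, let $k\geq3$, and let $x\in\pi_1(\Sigma)^{(k)}$ be
nontrivial. Then there is a diagram of depth $k$ with at most $17\,i(x)$ vertices. If
$\pi_1(\Sigma)$ is finitely generated, then the genus of the diagram is bounded in terms of
$\Sigma$ alone.
\end{lemma}

\begin{proof}
Let $c$ be a generic curve representing $x$ with $m=i(x)$ double points. By \eqref{eqn:mp} we
have $m\geq1$. An expression for $x$ as a product of iterated commutators, together with a
homotopy from this product to $c$, lies in a compact subsurface. We may therefore assume that
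$\Sigma$ is compact. If $\pi_1(\Sigma)$ is finitely generated, then we use a fixed compact core
for this purpose. Gluing a one-holed torus to each boundary component is injective on $\pi_1$,
so we may also assume that $\Sigma$ is closed.

Let $R$ be a regular neighborhood of $c$, and let $R'$ be the union of $R$ with those
complementary components that are discs. In each complementary component of genus at least $2$,
collapse a subsurface with one boundary component to a point so as to lower the genus to $1$. In
the resulting closed surface, $c$ still lies in the $k^{\text{th}}$ term of the derived series.
It is still nontrivial, since it is nontrivial in $R'$ and no component of the complement of
$R'$ is a disc. In particular, the new surface has genus at least $2$.

The curve $c$ is a graph with $m$ vertices and $2m$ edges, so its complementary regions have at
most $4m$ boundary circles in total. A region of genus at most $1$ with $b$ boundary circles can
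be cut into a disc along at most $b+1$ disjoint arcs. Add these arcs as edges, with their
endpoints at distinct points of $c$ that are not double points. There are at most $8m$ arcs, so
there are at most $17m$ vertices.
\end{proof}

From now until the end of \S\ref{section:random}, fix a diagram $(\Sigma,c)$ of depth $k\geq9$
and size $N$. Write $\pi=\pi_1(\Sigma)$. We will use the following standard facts. Abelian
subgroups of $\pi$ are cyclic, subgroups of infinite index are free, and two noncommuting
elements generate a free group of rank $2$. A nontrivial element represented by a simple closed
curve is not a proper power (see \cite[Chapter 1]{FM}). Finally, each $\pi/\pi^{(q)}$ is
torsion-free, since each $\pi^{(j)}/\pi^{(j+1)}$ is the first homology group of an orientable
surface.

\subsection{Short loops}\label{section:loops}

A {\em dual path} is an edge path in the dual graph, whose vertices are the faces of the diagram.
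Its length $|p|$ is the number of edges that it crosses, and $\dist$ denotes the resulting
distance between faces. For a face $f$, define
$$\ell(f)=\min\{\,\max(|a|,|b|)\mid\text{$a,b$ are dual loops at $f$ that do not commute in
$\pi$}\,\}.$$
Conjugating by a shortest path shows that
\begin{equation}\label{eqn:lipschitz}
|\ell(f)-\ell(f')|\leq2\dist(f,f').
\end{equation}

Let $\tS\to\Sigma$ be the cover corresponding to $\pi^{(9)}$, with the lifted cell structure, and
let $G=\pi/\pi^{(9)}$ be its deck group. The dual graph of $\tS$ is infinite, connected, and
locally finite. We regard $\ell$ as a $G$-invariant function on the faces of $\tS$, where
\eqref{eqn:lipschitz} still holds.

\begin{lemma}\label{lemma:loops}
For every face $f$ of $\Sigma$ and every lift $\tilde f$ of $f$, the following hold.
\begin{enumerate}
\item[(a)] We have $1\leq\ell(f)\leq2N$.
\item[(b)] There are noncommuting simple closed curves $a$ and $b$ that meet only at a basepoint
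in $f$, such that each is transverse to the $1$-skeleton and crosses it at most $\ell(f)$ times.
\item[(c)] Every dual loop at $\tilde f$ of length less than $\ell(f)$ is nullhomotopic in $\tS$.
\item[(d)] At most $4N^2$ faces of $\tS$ lie at distance less than $\ell(f)/2$ from $\tilde f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a shortest-path spanning tree of the dual graph of $\Sigma$, rooted at $f$. Each dual
edge outside $T$ determines a {\em fundamental loop} at $f$. These loops generate $\pi$, have
length less than $2N$, and are freely homotopic to simple closed curves. This proves (a).

A dual loop of length $m$ at $f$ is homotopic to a product of at most $m$ fundamental loops and
their inverses, each of length at most $m$. Hence two fundamental loops of length at most
$\ell(f)$ fail to commute. Their four ends can be run from the root alongside $T$ without
meeting, since a neighborhood of $T$ is a disc. This proves (b).

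The fundamental loops of length less than $\ell(f)$ commute with each other, so they generate a
cyclic group $\langle\gamma\rangle$. Since they are simple, each of them is $1$ or
$\gamma^{\pm1}$. Every dual loop at $f$ of length less than $\ell(f)$ therefore represents some
$\gamma^j$ with $|j|<\ell(f)$. If $\gamma\neq1$, then $\gamma$ is simple, so
$\gamma\notin\pi^{(3)}$ by \eqref{eqn:mp} and $\gamma$ has infinite order in $G$. This proves
(c). Two lifts of the same face at distance less than $\ell(f)/2$ from $\tilde f$ differ by such
a loop. Each face thus has at most $2\ell(f)\leq4N$ lifts within this distance, which proves (d).
\end{proof}

The next lemma is the reason for passing to $\pi^{(9)}$.

\begin{lemma}\label{lemma:semigroup}
At every face $f$ of $\Sigma$ there are dual loops $a$ and $a'$ with $|a|+|a'|\leq6\ell(f)$ such
that for each $m\geq1$, the $2^m$ positive words of length $m$ in $a$ and $a'$ are distinct in
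$G$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be as in Lemma \ref{lemma:loops}(b), and set $z=[a,b]\neq1$. A word of length $r$
in simple closed curves that meet only at the basepoint has at most $\binom r2$
self-intersections \cite[Lemma 3.1]{MP}. Thus $i(z)\leq6$, and \eqref{eqn:mp} gives
$z\notin\pi^{(9)}$. Choose $q$ with $z\in\pi^{(q)}\setminus\pi^{(q+1)}$, so that $2\leq q\leq8$.
The elements $a$ and $b$ cannot both lie in $\pi^{(q)}$. Swapping them if necessary, assume that
$a\notin\pi^{(q)}$.

The subgroup $H=\langle a,\pi^{(q)}\rangle$ has infinite index in $\pi$, so it is free, and
$H/\pi^{(q)}$ is infinite cyclic. Hence $M=\pi^{(q)}/\pi^{(q+1)}$ is the first homology group of
an infinite cyclic cover of a graph. It embeds in the module of $1$-chains of this cover, so it
is a torsion-free $\Z[a^{\pm1}]$-module.

Set $a'=za$. A positive word of length $m$ in $a$ and $a'$ has the form
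$$(z^{\epsilon_0}a)\cdots(z^{\epsilon_{m-1}}a)
=\Big(\prod_{j=0}^{m-1}a^jz^{\epsilon_j}a^{-j}\Big)a^m
\quad\text{with }\epsilon_j\in\{0,1\}.$$
The product in parentheses maps to $(\sum_j\epsilon_ja^j)\cdot z\in M$, which determines the
$\epsilon_j$. The words are therefore distinct modulo $\pi^{(q+1)}$, and hence modulo
$\pi^{(9)}$.
\end{proof}

Since $k\geq9$, the path $c$ lifts to a closed edge path $\tilde c$ in $\tS$, which we fix. For an
edge $e$ of $\tS$, set $\rho(e)=1$ if $\tilde c$ uses $e$ and $\rho(e)=0$ otherwise. For a dual
path $p$ in $\tS$, let $\rho(p)$ be the sum of $\rho$ over the edges crossed by $p$, counted with
multiplicity. Each $G$-orbit of edges contains at most one edge of $\tilde c$, so
\begin{equation}\label{eqn:orbit}
\sum_{g\in G}\rho(gp)\leq|p|.
\end{equation}

\begin{lemma}\label{lemma:sobolev}
Let $d$ be a finitely supported function from the faces of $\tS$ to the nonnegative integers.
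Assume that $|d(f)-d(f')|\leq\rho(p)$ for every dual path $p$ from $f$ to $f'$. Then for every
face $f$ of $\tS$ we have
$$\Big(\sum_{g\in G}d(gf)^2\Big)^{1/2}\leq12\,\ell(f)
\quad\text{and}\quad
\sum_{g\in G}d(gf)\leq C\,\ell(f)\log N.$$
\end{lemma}

\begin{proof}
Use $f$ as the basepoint of the cover, and let $a,a'\in G$ be given by Lemma
\ref{lemma:semigroup}. For a finite set $A\subset G$, define
$\partial(A)=|A\triangle Aa|+|A\triangle Aa'|$.

Assume that $A\neq\emptyset$, and set $m=\lceil\log_2(2|A|)\rceil$. The sum of $|A\cap Ag|$ over
the $2^m$ positive words $g$ of length $m$ is at most $|A|^2$. So one of these words has
$|A\cap Ag|\leq|A|/2$, and therefore
$$|A|\leq|A\triangle Ag|\leq m\,\partial(A).$$
Since $m\leq2|A|^{1/2}$ and $m\leq2+\log_2|A|$, we deduce that
\begin{equation}\label{eqn:iso}
|A|^{1/2}\leq2\,\partial(A)\quad\text{and}\quad
|A|\leq\partial(A)\big(4+2\log_2\partial(A)\big).
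\end{equation}

Now set $A_t=\{g\in G\mid d(gf)\geq t\}$ for $t\geq1$. The lift of $a$ starting at $gf$ ends at
$gaf$, and similarly for $a'$. By \eqref{eqn:orbit},
$$\sum_{t\geq1}\partial(A_t)
=\sum_{g\in G}\big(|d(gf)-d(gaf)|+|d(gf)-d(ga'f)|\big)\leq|a|+|a'|\leq6\ell(f)\leq12N.$$
The function $g\mapsto d(gf)$ is the sum of the indicator functions of the $A_t$. Both conclusions
now follow from \eqref{eqn:iso} and the triangle inequality.
\end{proof}

\subsection{From curves to words}\label{section:words}

We begin with a lemma about graphs, which will be used again in \S\ref{section:letters}.

\begin{lemma}\label{lemma:kruskal}
Let $\Delta$ be a finite connected graph, and consider a closed edge path that traverses each
edge $e$ exactly $\mu(e)$ times. For $t\geq1$, let $\Delta_t$ be the union of the edges with
$\mu(e)\geq t$. Then $\pi_1(\Delta)$ has a free basis in which the path represents a word $w$
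with
$$\|w\|_1\leq\sum_{t\geq1}\rk\Delta_t\quad\text{and}\quad
\|w\|_2^2\leq\sum_{t\geq1}(2t-1)\rk\Delta_t.$$
\end{lemma}

\begin{proof}
Build a spanning tree greedily, considering the edges in decreasing order of $\mu$. It meets each
$\Delta_t$ in a maximal forest, so exactly $\rk\Delta_t$ edges outside the tree have
$\mu(e)\geq t$. The edges outside the tree give a free basis, and $|w|_e\leq\mu(e)$ for each of
them.
\end{proof}

Orient the edges of $\Sigma$ and lift these orientations to $\tS$. Let $e_L$ and $e_R$ be the
faces to the left and right of an edge $e$. All chains in $\tS$ will be cellular and finitely
supported, with rational coefficients. The boundary of a $2$-chain $h$ is given by
$(\partial h)(e)=h(e_L)-h(e_R)$. For a $1$-chain $z$ and a dual path $p$, let $z\cdot p$ be their
algebraic intersection number, to which a crossing from $e_L$ to $e_R$ contributes $z(e)$.

\begin{definition}
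A family $\cP$ of dual paths in $\tS$ is {\em detecting} if every $1$-cycle $z$ with
$z\cdot p=0$ for all $p\in\cP$ is a boundary.
\end{definition}

\begin{lemma}\label{lemma:extract}
There are a function $d$ satisfying the hypotheses of Lemma \ref{lemma:sobolev}, a finite set
$S$, and a nontrivial word $w\in F(S)^{(k-8)}$ with the following property. For a dual path $p$
from $f$ to $f'$, define $\cost(p)=d(f)+\rho(p)+d(f')$. Then for every detecting family $\cP$ we
have
$$\|w\|_1\leq\sum_{p\in\cP}\cost(p)\quad\text{and}\quad
\|w\|_2^2\leq\sum_{p\in\cP}\cost(p)^2.$$
\end{lemma}

\begin{proof}
The loop $\tilde c$ represents a nontrivial element of
$\pi^{(k)}=\pi_1(\tS)^{(k-8)}$. There is therefore a finite connected union $K$ of closed faces
that contains $\tilde c$ and in which $\tilde c$ represents a nontrivial element of
$\pi_1(K)^{(k-8)}$. Removing the faces of $K$ from the dual graph leaves finitely many finite
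components. Adding these to $K$, we may assume that all the components are infinite.

Let $d(f)$ be the minimum of $\rho(p)$ over all dual paths $p$ from $f$ to a face outside $K$.
This satisfies the hypotheses of Lemma \ref{lemma:sobolev}. Choose a shortest-path forest for
$\rho$, rooted at the faces outside $K$. It assigns to each face $f$ of $K$ a parent $f^+$, lying
across an edge $e(f)$ of $f$, such that
$$d(f)=\rho(e(f))+d(f^+)$$
and such that repeatedly passing to the parent leads out of $K$.

Collapse the faces of $K$ one at a time, parents before children, collapsing $f$ from the edge
$e(f)$. This deformation retracts $K$ onto a graph $\Delta$, and carries $\tilde c$ to a closed
edge path in $\Delta$. When $f$ is collapsed, each passage over $e(f)$ is replaced with a passage
around the rest of the boundary of $f$. By induction, the number of these passages is
$\rho(e(f))+d(f^+)=d(f)$. The final path thus traverses an edge $e$ of $\Delta$ exactly
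$$\mu(e)=d(e_L)+\rho(e)+d(e_R)$$
times. Let $\Delta_t$ and $w$ be given by Lemma \ref{lemma:kruskal}. It is enough to prove that
for each $t\geq1$,
\begin{equation}\label{eqn:count}
\rk\Delta_t\leq|\{p\in\cP\mid\cost(p)\geq t\}|.
\end{equation}

Assume that \eqref{eqn:count} fails. Then there is a nonzero $1$-cycle $z$ in $\Delta_t$ with
$z\cdot p=0$ for all $p\in\cP$ of cost at least $t$. If a dual path $p$ crosses an edge $e$ of
$\Delta$, then the Lipschitz property of $d$ gives $\cost(p)\geq\mu(e)$. So a path of cost less
than $t$ does not meet $z$ at all. Since $\cP$ is detecting, it follows that $z=\partial h$ for
some $2$-chain $h$.

The function $h$ takes the same value on the two sides of any edge that is not in $\Delta$. It is
finitely supported and every face outside $K$ lies in an infinite component, so $h$ vanishes
outside $K$. Also $h(f)=h(f^+)$ for each face $f$ of $K$, so $h$ vanishes everywhere. This
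contradicts $z\neq0$.
\end{proof}

\subsection{Random partitions}\label{section:random}

We now construct a detecting family of small cost. Choose $\theta\in[1,2]$ uniformly at random.
For each face $y$ of $\tS$, set
$$B(y)=\{f\mid\dist(y,f)\leq\theta\,\ell(y)/20\}.$$
If $f\in B(y)$, then $\dist(y,f)\leq\ell(y)/10$, so \eqref{eqn:lipschitz} gives
\begin{equation}\label{eqn:compare}
\tfrac56\,\ell(f)\leq\ell(y)\leq\tfrac54\,\ell(f)\quad\text{and}\quad
\dist(y,f)\leq\ell(f)/8.
\end{equation}
Give the faces of $\tS$ independent uniformly random labels in $[0,1]$. Let $\sigma(f)$ be the
face with the smallest label among the finitely many $y$ with $f\in B(y)$. The law of the random
map $\sigma$ is $G$-invariant.

For a vertex $v$ of $\tS$, let $Q(v)$ be the set of faces incident to $v$. It has at most $4$
elements and diameter at most $2$. Let $\ell(v)$ be the minimum of $\ell$ on $Q(v)$. Say that $v$
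is {\em good for $\sigma$} if $\ell(v)\geq2$ and $\sigma$ is constant on $Q(v)$. Otherwise $v$ is
{\em bad for $\sigma$}.

\begin{lemma}\label{lemma:ckr}
The probability that $v$ is bad for $\sigma$ is at most $C\log N/\ell(v)$.
\end{lemma}

\begin{proof}
We may assume that $\ell(v)\geq2$. Let $y_1,\ldots,y_r$ be the faces $y$ for which $B(y)$ meets
$Q(v)$ when $\theta=2$. By \eqref{eqn:compare} and Lemma \ref{lemma:loops}(d), we have
$r\leq16N^2$ and $\ell(y_j)\geq\frac56\ell(v)$. Set $\theta_j=20\dist(y_j,Q(v))/\ell(y_j)$, and
order the $y_j$ so that $\theta_1\leq\cdots\leq\theta_r$.

Assume that $\sigma$ is not constant on $Q(v)$, and let $y_j$ have the smallest label among the
faces whose balls meet $Q(v)$. Then $B(y_j)$ meets $Q(v)$ but does not contain it. This forces
$$\theta_j\leq\theta<\theta_j+40/\ell(y_j),$$
an event of probability at most $48/\ell(v)$. The balls $B(y_1),\ldots,B(y_j)$ then all meet
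$Q(v)$, so $y_j$ has the smallest label among $y_1,\ldots,y_j$. This is an independent event of
probability $1/j$. Summing over $j$ gives the lemma.
\end{proof}

For each pair of faces $y$ and $f$, choose a shortest dual path $[y,f]$ from $y$ to $f$. Since
$G$ acts freely on faces, we can do this equivariantly. For an edge $e$, let $p_e^\sigma$ be the
dual path that follows $[\sigma(e_L),e_L]$, crosses $e$, and then follows $[\sigma(e_R),e_R]$
backwards.

\begin{lemma}\label{lemma:good}
If an endpoint of $e$ is good for $\sigma$, then $p_e^\sigma$ is a nullhomotopic loop. If every
vertex of a closed edge path is good for $\sigma$, then that path is nullhomotopic.
\end{lemma}

\begin{proof}
In the first statement, $\sigma(e_L)$ and $\sigma(e_R)$ are the same face $y$, and $\ell(y)\geq2$
by \eqref{eqn:compare}. So $p_e^\sigma$ is a loop at $y$ of length at most
$2\lfloor\ell(y)/10\rfloor+1<\ell(y)$, and Lemma \ref{lemma:loops}(c) applies.

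For the second statement, push the edge path to one side. We get a closed dual path that only
crosses edges $e$ with a good endpoint. It is freely homotopic to a product of the corresponding
loops $(p_e^\sigma)^{\pm1}$, all of which are nullhomotopic.
\end{proof}

Let $\sigma'$ be an independent copy of $\sigma$. Say that an edge is {\em marked} if it has an
endpoint that is bad for $\sigma$ and also has an endpoint that is bad for $\sigma'$.

\begin{lemma}\label{lemma:detect}
The family $\cP=\{p_e^\sigma\mid\text{$e$ is marked}\}$ is detecting.
\end{lemma}

\begin{proof}
Let $z$ be a $1$-cycle with $z\cdot p=0$ for all $p\in\cP$. Define $h(f)=z\cdot[\sigma(f),f]$.
The paths $[\sigma(f),f]$ have bounded length, so $h$ is finitely supported. The cycle
$z'=z+\partial h$ satisfies
$$z'(e)=h(e_L)+z(e)-h(e_R)=z\cdot p_e^\sigma$$
for every edge $e$. This is zero if $e$ is marked, by assumption. It is also zero if both
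endpoints of $e$ are good for $\sigma$, since then $p_e^\sigma$ is a nullhomotopic loop.

Every edge in the support of $z'$ thus has an endpoint that is bad for $\sigma$ but is not
marked. Both of its endpoints must then be good for $\sigma'$. By Lemma \ref{lemma:good} applied
to $\sigma'$, the cycle $z'$ is a linear combination of nullhomotopic closed paths. Hence $z'$ is
a boundary, and so is $z$.
\end{proof}

We can now assemble the pieces.

\begin{proposition}\label{proposition:main}
Consider a diagram of depth $k\geq9$ and size $N$, and let $\ell_0$ be the minimum of $\ell$ over
its faces. Then there are a finite set $S$ and a nontrivial $w\in F(S)^{(k-8)}$ with
$$\|w\|_2^2\leq CN\log^2N\quad\text{and}\quad\|w\|_1\leq\frac{CN\log^3N}{\ell_0}.$$
\end{proposition}

\begin{proof}
Let $d$ and $w$ be given by Lemma \ref{lemma:extract}. They do not depend on $\sigma$ or
$\sigma'$. For an edge $e$, write $\ell(e)=\ell(e_L)$. By \eqref{eqn:lipschitz}, each endpoint
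$v$ of $e$ has $\ell(v)\geq\max(1,\ell(e)-4)\geq\ell(e)/5$. Lemma \ref{lemma:ckr} and the
independence of $\sigma$ and $\sigma'$ give
\begin{equation}\label{eqn:marked}
\mathbb{P}(\text{$e$ is marked})\leq\frac{C\log^2N}{\ell(e)^2}.
\end{equation}
By \eqref{eqn:lipschitz} and \eqref{eqn:compare}, the length of $p_e^\sigma$ and the values of
$\ell$ at its two ends are at most $C\ell(e)$. So \eqref{eqn:orbit} and Lemma
\ref{lemma:sobolev} show that for every $\sigma$,
\begin{equation}\label{eqn:cost}
\sum_{g\in G}\cost(gp_e^\sigma)^2\leq C\ell(e)^2\quad\text{and}\quad
\sum_{g\in G}\cost(gp_e^\sigma)\leq C\ell(e)\log N.
\end{equation}

Let $E$ contain one edge from each $G$-orbit, so $|E|\leq N$. Let $\mathbf 1_e$ be the indicator
of the event that $e$ is marked. By invariance, the pair $(\mathbf 1_{ge},p^\sigma_{ge})$ has the
same law as $(\mathbf 1_e,gp_e^\sigma)$. Lemmas \ref{lemma:extract} and \ref{lemma:detect} now
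give, for $q\in\{1,2\}$,
$$\|w\|_q^q\leq\mathbb{E}\sum_{e\in E}\sum_{g\in G}\mathbf 1_{ge}\cost(p^\sigma_{ge})^q
=\sum_{e\in E}\mathbb{E}\Big[\mathbf 1_e\sum_{g\in G}\cost(gp_e^\sigma)^q\Big].$$
By \eqref{eqn:marked} and \eqref{eqn:cost}, the term for $e$ is at most $C\log^2N$ when $q=2$,
and at most $C\log^3N/\ell(e)$ when $q=1$.
\end{proof}

\subsection{General surfaces}\label{section:general}

\begin{proof}[Proof of Theorem \ref{theorem:word}, first bound]
By Lemma \ref{lemma:diagram} there is a diagram of depth $k$ and size at most $119n$. Apply
Proposition \ref{proposition:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:general}, lower bound]
Since $\mder(\Sigma,k)\geq1$ by \eqref{eqn:mp}, we may assume that $k\geq9$. Set
$n=\mder(\Sigma,k)+1$. By \eqref{eqn:mp} again, $\log n\leq Ck$. Theorems \ref{theorem:word} and
\ref{theorem:letters} provide a word $w$ with
$$8^{k-9}\leq\|w\|_2^2\leq Cn\log^2n\leq Ck^2\,\mder(\Sigma,k).\qedhere$$
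\end{proof}

\subsection{Surfaces of finite type}\label{section:finite}

When the genus is bounded, we can make $\ell$ large everywhere at little expense.

\begin{lemma}\label{lemma:thicken}
Consider a diagram of genus $g$ and depth $k$ with $V$ vertices, and let $s\geq1$. Then there is
a diagram of genus $g$ and depth $k$ with at most $V+(2g-2)(4s+1)(2s+1)$ vertices in which
$\ell(f)>s$ for every face $f$.
\end{lemma}

\begin{proof}
As long as some face has $\ell(f)\leq s$, add to the $1$-skeleton the wedge $a\cup b$ given by
Lemma \ref{lemma:loops}(b). This creates at most $2s+1$ vertices, all of valence $4$. The old
faces are cut along arcs and one four-pronged star, so the new faces are discs. The result is
again a diagram of depth $k$. It remains to show that this process takes at most $(2g-2)(4s+1)$
steps.

A regular neighborhood of one of these wedges is $\pi_1$-injective and has Euler characteristic
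$-1$. Hence at most $2g-2$ of the wedges can be pairwise disjoint. After $r$ steps, Tur\'an's
theorem shows that at least $\frac r2\big(\frac r{2g-2}-1\big)$ pairs of wedges intersect. On the
other hand, each wedge meets at most $2s$ of the earlier ones, so at most $2sr$ pairs intersect.
Thus $r\leq(2g-2)(4s+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:word}, second bound]
Apply Lemma \ref{lemma:diagram}, and then Lemma \ref{lemma:thicken} with $s=\sqrt n$. We obtain a
diagram of depth $k$ with size at most $C_\Sigma n$ and with $\ell_0>\sqrt n$. Now apply
Proposition \ref{proposition:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:finite}, lower bound]
We may again assume that $k\geq9$. Set $n=\mder(\Sigma,k)+1$, so $\log n\leq Ck$. Theorem
\ref{theorem:word} provides a nontrivial $w\in F(S)^{(k-8)}$ of length
$L\leq C_\Sigma k^3\sqrt n$. Discarding unused letters, we may assume that $|S|\leq L$.

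Set $m=\lceil\log_2L\rceil+1$. For each positive word $u$ of length $m$ in the two generators of
$F_2$, let $x_u$ be the generator that is not the last letter of $u$. The $2^m$ elements
$ux_uu^{-1}$ freely generate a subgroup of $F_2$. Indeed, a binary tree of height $m$ with a loop
labeled $x_u$ attached at each leaf $u$ immerses in the wedge of two circles. Substituting
distinct elements of this form for the letters of $w$, we get
$$\beta_{k-8}\leq(2m+1)L\leq C_\Sigma k^4\sqrt n.$$

If $u\in F_2^{(j)}$ is nontrivial and $x$ is a generator that does not commute with $u$, then
$[u,xux^{-1}]$ is a nontrivial element of $F_2^{(j+1)}$. So $\beta_{j+1}\leq4\beta_j+4\leq8\beta_j$,
and thus $\beta_k\leq8^8\beta_{k-8}$. We conclude that
$\beta_k^2\leq C_\Sigma k^8\,\mder(\Sigma,k)$.
\end{proof}

\section{Upper bounds}\label{section:upper}

This section contains the proofs of the upper bounds in Theorems \ref{theorem:general} and
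\ref{theorem:finite} and of Theorem \ref{theorem:lcs}. The point is that curves drawn in different
parts of a large surface do not cross each other. Let $D_r$ be a disc with $r$ holes.

\begin{lemma}\label{lemma:substitute}
Let $c$ be a non-nullhomotopic generic closed curve in $D_r$ with at most $n$ double points, and
let $w\in F_2$ be nontrivial. View $D_{2r}$ as two copies of $D_r$ glued along arcs in their outer
boundaries. Then the two copies of $c$ are freely homotopic, within their copies of $D_r$, to
based loops $c_1$ and $c_2$ such that $w(c_1,c_2)\neq1$ and
$$i(w(c_1,c_2))\leq\|w\|_2^2\,n+\binom{\|w\|_1}{2}.$$
\end{lemma}

\begin{proof}
Let $B$ be a small disc around a basepoint on the gluing arc. In each copy of $D_r$, take an arc
from the basepoint that stops when it first meets $c$, and push a finger of $c$ along it to the
basepoint. This creates no double points, and gives loops $c_1$ and $c_2$ that each meet $B$ in one
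arc and are disjoint outside $B$. They are nontrivial elements of the two factors of
$\pi_1(D_{2r})=\pi_1(D_r)*\pi_1(D_r)$. So they generate a free group of rank $2$, and
$w(c_1,c_2)\neq1$.

If the $j^{\text{th}}$ generator occurs $m_j$ times in $w$, take $m_j$ parallel copies of
$c_j\setminus B$. These have at most $m_j^2n$ double points. As in \cite[Lemma 3.1]{MP}, join
their ends by $\|w\|_1$ chords of $B$ in the order prescribed by $w$. Any two chords cross at most
once.
\end{proof}

If $\dim H_1(\Sigma;\Q)>r$, then $\Sigma$ contains a $\pi_1$-injective copy of $D_r$. To see this,
take a compact $\pi_1$-injective subsurface whose first Betti number exceeds $r$, and cut it along
disjoint nonseparating curves until it is planar. The result has more than $r$ boundary
components. If $\pi_1(\Sigma)$ is not finitely generated, then it is free of infinite rank, so this
applies for all $r$.

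\begin{proof}[Proof of Theorem \ref{theorem:general}, upper bound]
Start with the core curve of $D_1$, and apply Lemma \ref{lemma:substitute} repeatedly with
$w=[x,y]$. We get a nontrivial element of $\pi_1(D_{2^{k-1}})^{(k)}$ with at most $n_k$
self-intersections, where $n_1=0$ and $n_{k+1}=8n_k+6$. Thus $n_k=\frac67(8^{k-1}-1)<8^{k-1}$. Now
embed $D_{2^{k-1}}$ in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:finite}, upper bound]
The surface $\Sigma$ contains two simple closed curves that meet only at the basepoint and generate
a free group of rank $2$. Evaluate a shortest nontrivial word of $F_2^{(k)}$ on them. By
\cite[Lemma 3.1]{MP}, the result has at most $\binom{\beta_k}{2}$ self-intersections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:lcs}]
We use a word of length $14$ from \cite{ET}. Let $h=xyx^{-1}y^{-1}$, and set
$$w=[h,y^{-1}hy]=xyx^{-1}y^{-2}xyx^{-1}yxy^{-2}x^{-1}y.$$
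Then $\|w\|_2^2=6^2+8^2=100$. If $x$ and $y$ lie in $\gamma_m$ of some group, then $h\in\gamma_{2m}$
and $h^{-1}y^{-1}hy\in\gamma_{3m}$. Since $w$ is conjugate to the commutator of these two elements,
it lies in $\gamma_{5m}$.

Applying Lemma \ref{lemma:substitute} repeatedly, we get a nontrivial element of
$\gamma_{5^j}(\pi_1(D_{2^j}))$ with at most $n_j$ self-intersections, where $n_0=0$ and
$n_{j+1}=100n_j+91$. Thus $n_j<100^j$. Choose $j$ with $k\leq5^j<5k$, and embed $D_{2^j}$ in
$\Sigma$.
\end{proof}

\section{Letter counts in the derived series}\label{section:letters}

It remains to prove Theorem \ref{theorem:letters}. The commutator subgroup of a free group of rank
$r$ is the fundamental group of the standard grid with vertex set $\Z^r$. We will show that
rewriting a word in a suitable basis of this subgroup divides $\|w\|_2^2$ by at least $8$. This
rests on the following inequality, which is an equality for a unit square.

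\begin{lemma}\label{lemma:grid}
Let $\Delta$ be a finite subgraph of the grid $\Z^r$ with $m_j$ edges in the $j^{\text{th}}$
coordinate direction. Then $8\rk\Delta\leq\sum_{j=1}^rm_j^2$.
\end{lemma}

\begin{proof}
Since $(m+m')^2\geq m^2+(m')^2$, we may assume that $\Delta$ is connected. Let
$\mathbf e_1,\ldots,\mathbf e_r$ be the standard basis of $\Z^r$. Define a nondecreasing function
$\psi$ by
$$\psi(0)=0,\quad\psi(1)=1,\quad\psi(2)=\tfrac32,\quad\text{and}\quad\psi(m)=2\text{ for }m\geq3.$$
For a finite nonempty $V\subset\Z^r$, set $E_j(V)=\{u\in V\mid u+\mathbf e_j\in V\}$. We claim that
\begin{equation}\label{eqn:vertices}
|V|-1\geq\sum_{j=1}^r\psi(|E_j(V)|).
\end{equation}

Translate $V$ into the nonnegative orthant. To {\em compress} $V$ in direction $j$ is to replace
its intersection with each line parallel to $\mathbf e_j$ with the same number of points on that
line, having $j^{\text{th}}$ coordinates $0,1,2,\ldots$. This preserves $|V|$ and does not decrease
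any $|E_i(V)|$. Indeed, $p\geq1$ points on one line span at most $p-1$ edges, and sets of $p$ and
$p'$ points on adjacent parallel lines are joined by at most $\min(p,p')$ edges. Both bounds are
attained after compressing. A compression that changes $V$ lowers the sum of all the coordinates of
its points. After finitely many compressions we may therefore assume that $V$ is a {\em down-set},
meaning that with each point it contains all coordinatewise smaller points of the orthant.

Each $E_j(V)$ is then a down-set too. A nonempty down-set contains $0$. One with at least two
elements also contains some $\mathbf e_i$, and one with at least three elements contains two
distinct points of the form $\mathbf e_i$ or $2\mathbf e_i$. So if $E_j(V)\neq\emptyset$, then $V$
contains $\mathbf e_j$ together with $\min(|E_j(V)|-1,2)$ points of the form
$\mathbf e_j+\mathbf e_i$ or $\mathbf e_j+2\mathbf e_i$. A point of the latter kind has at most two
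nonzero coordinates, so it arises from at most two values of $j$. Counting it with weight
$\frac12$ for each such $j$, and adding the point $0$, we obtain \eqref{eqn:vertices}.

Now let $V$ be the vertex set of $\Delta$. Since $m_j\leq|E_j(V)|$, we get
$$\rk\Delta=\sum_{j=1}^rm_j-(|V|-1)\leq\sum_{j=1}^r\big(m_j-\psi(m_j)\big).$$
Finally, $m-\psi(m)\leq m^2/8$ for all $m\geq0$. This is immediate for $m\leq2$, and for $m\geq3$
it is the inequality $(m-4)^2\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:letters}]
We use induction on $k$. The case $k=1$ is clear, so let $k\geq2$ and let $w\in F(S)^{(k)}$ be
nontrivial. Retracting onto the letters that occur in $w$, we may assume that $S$ is finite.

The reduced word $w$ traces out a closed path in the grid $\Z^S$, whose fundamental group is
$F(S)^{(2)}$. Let $\Delta$ be the image of this path. The group $\pi_1(\Delta)$ is a free factor,
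and hence a retract, of $F(S)^{(2)}$. The path therefore represents a nontrivial element of
$\pi_1(\Delta)^{(k-1)}$. Let $w'$ be the word for this element given by Lemma
\ref{lemma:kruskal}, and let $\Delta_t$ be as in that lemma. By induction,
$\|w'\|_2^2\geq8^{k-2}$.

Let $m_{s,t}$ be the number of edges of $\Delta_t$ in the direction of $s\in S$. Then
$m_{s,1}\geq m_{s,2}\geq\cdots$ and $\sum_tm_{s,t}=|w|_s$. Hence
$$\sum_{t\geq1}(2t-1)m_{s,t}^2\leq\sum_{t\geq1}\Big(m_{s,t}^2+2\sum_{t'<t}m_{s,t'}m_{s,t}\Big)
=|w|_s^2.$$
Combining this with Lemmas \ref{lemma:kruskal} and \ref{lemma:grid}, we obtain
$$8^{k-1}\leq8\|w'\|_2^2\leq\sum_{t\geq1}(2t-1)\cdot8\rk\Delta_t
\leq\sum_{s\in S}\sum_{t\geq1}(2t-1)m_{s,t}^2\leq\|w\|_2^2.$$

For sharpness, let $w_1$ be a letter, and let $w_{k+1}$ be the commutator of two copies of $w_k$
written in disjoint alphabets. Then $w_k$ is a nontrivial element of the $k^{\text{th}}$ term of the
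derived series. It uses $2^{k-1}$ letters $2^{k-1}$ times each, so $\|w_k\|_2^2=8^{k-1}$.
\end{proof}

\begin{thebibliography}{99}
\begin{small}
\setlength{\itemsep}{1pt}

\bibitem{AGPS}
T. Aougab, J. Gaster, P. Patel, and J. Sapir,
Building hyperbolic metrics suited to closed curves and applications to lifting simply,
Math. Res. Lett. {\bf 24} (2017), 593--617.

\bibitem{BL}
B. Bollob\'as and I. Leader,
Edge-isoperimetric inequalities in the grid,
Combinatorica {\bf 11} (1991), 299--314.

\bibitem{CKR}
G. Calinescu, H. Karloff, and Y. Rabani,
Approximation algorithms for the $0$-extension problem,
SIAM J. Comput. {\bf 34} (2005), 358--372.

\bibitem{CSC}
T. Coulhon and L. Saloff-Coste,
Isop\'erim\'etrie pour les groupes et les vari\'et\'es,
Rev. Mat. Iberoamericana {\bf 9} (1993), 293--314.

\bibitem{Elkasapy}
A. Elkasapy,
A new construction for the shortest non-trivial element in the lower central series,
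preprint, 2016, arXiv:1610.09725.

\bibitem{ET}
A. Elkasapy and A. Thom,
On the length of the shortest non-trivial element in the derived and the lower central series,
J. Group Theory {\bf 18} (2015), 793--804; arXiv:1311.0138.

\bibitem{Eppstein}
D. Eppstein,
Dynamic generators of topologically embedded graphs,
in {\it Proceedings of the 14th ACM--SIAM Symposium on Discrete Algorithms}, 2003, 599--608.

\bibitem{FM}
B. Farb and D. Margalit,
{\it A primer on mapping class groups},
Princeton Univ. Press, Princeton, NJ, 2012.

\bibitem{Gromov}
M. Gromov,
Systoles and intersystolic inequalities,
in {\it Actes de la Table Ronde de G\'eom\'etrie Diff\'erentielle (Luminy, 1992)},
Soc. Math. France, Paris, 1996, 291--362.

\bibitem{MP}
J. Malestein and A. Putman,
On the self-intersections of curves deep in the lower central series of a surface group,
Geom. Dedicata {\bf 149} (2010), 73--84; arXiv:0901.2561.

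\end{small}
\end{thebibliography}

\end{document}
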